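\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Isolated singularities and projective groups:\\ the range of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Singular varieties are easier to construct than smooth ones, so it is natural to use them in the search for new fundamental groups. One then needs a way back to smooth varieties. Bogomolov and Katzarkov \cite{BK} follow this route. A base change gives them a normal surface whose smooth part has a large fundamental group, and their comparison theorem \cite[Theorem 2.4]{BK} transfers this group to a smooth projective surface. In this paper we determine exactly which surface singularities allow such a comparison, and we extend the result to isolated singularities of any dimension.

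Let $(U,q)$ be a normal isolated singularity of dimension $n\ge2$, represented by a small conical neighborhood, and let $L=\pi_1(U-q)$. A normal subgroup $K\subset L$ of finite index defines a finite covering $M\to U$ by a normal germ, unramified outside $q$. Take a resolution $\widetilde M\to M$ and put
\[ \Pi(U,K)=\pi_1(\widetilde M). \]
This is a quotient of $K$ which does not depend on the resolution.

\begin{defi}
Let $V$ be a normal complex projective variety of dimension $n\ge 2$ with finite singular set $Q$. Suppose that at each $q\in Q$ we are given a normal subgroup $K_q$ of finite index in the local group $L_q=\pi_1(U_q-q)$. We denote by $G(V,K)$ the quotient of $\pi_1(V-Q)$ by the normal closure of the images of all $K_q$.
\end{defi}

The choice $K_q=L_q$ gives $\pi_1(V)$. We call a group {\em projective} if it is the fundamental group of a smooth projective variety. We call it {\em smooth} if it is the fundamental group of a compact K\"ahler manifold or of a smooth complex algebraic variety, compact or not.

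The comparison theorem of \cite{BK} asserts that for a surface $G(V,K)$ is projective as soon as each $K_q$ contains the kernel of $L_q\to\pi_1(V-Q)$. Its proof needs the local coverings $M_q$ to be smooth (Remark \ref{gap}). They are smooth in the main application in \cite{BK}, but in general a hypothesis is missing. The following one suffices.

\begin{theo}\label{pos}
If $\Pi(U_q,K_q)=1$ for every $q\in Q$, then there is a smooth projective variety $F$ of dimension $n$ with a surjective morphism $F\to V$ such that $\pi_1(F)\cong G(V,K)$.
\end{theo}

Our main result is a converse, valid for each singularity separately.

\begin{theo}\label{main}
Let $(U,q)$ be any normal isolated singularity of dimension $n\geq 2$, and let $K\subset L$ be a normal subgroup of finite index. Assume that $\Pi(U,K)$ has a nontrivial finite quotient. Then there is a normal projective variety $V$, all of whose singular points are analytically isomorphic to $(U,q)$, with the following properties.

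1) At every singular point $K$ contains the kernel of $L\to\pi_1(V-Q)$.

2) No subgroup of finite index in $G(V,K)$ is smooth.

If $K=L$, so that $G(V,K)=\pi_1(V)$, then $V$ can be chosen with exactly one singular point.
\end{theo}

For surfaces the two theorems cover all cases, and the answer depends only on the abstract group $K$.

\begin{corr}\label{surf}
For a normal surface singularity $(U,q)$ and a normal subgroup $K\subset L$ of finite index the following are equivalent.

1) The group $K/[K,K]$ is finite.

2) $G(V,K)$ is projective for every normal projective surface $V$ whose singular points are all isomorphic to $(U,q)$.

3) For every such $V$ the group $G(V,K)$ has a smooth subgroup of finite index.
\end{corr}

A surface with rational singularities has the same fundamental group as its resolution. In dimension three rationality no longer protects the fundamental group.

\begin{corr}\label{three}
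If $V$ has isolated log terminal singularities, then all the groups $G(V,K)$ are projective. On the other hand there is a projective threefold with one singular point, which is rational and log canonical, whose fundamental group has no smooth subgroup of finite index.
\end{corr}

In dimension at least three one case remains undecided, namely that of a nontrivial group $\Pi(U,K)$ without nontrivial finite quotients.

Theorem \ref{pos} needs no new idea. It follows by applying the projective bundle construction of \cite{BK}, which extends a result of Koll\'ar \cite{K1}, after an equivariant resolution. We use the orbifold form of this construction from \cite[Lemma 7.1]{OAI} and \cite[\S5]{HW}. The closest work to Theorem \ref{main} is that of Arapura, Dimca and Hain \cite{ADH}. They showed that many of the known restrictions on smooth groups hold for normal varieties as well, and asked for a normal variety whose fundamental group is not smooth. Theorem \ref{main} produces such varieties with a prescribed singularity. At the opposite extreme, every isolated singularity occurs on a simply connected projective variety \cite{BCO}.

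Let us describe the construction. The equations of any variety can be broken into relations of the forms $g+g'=1$ and $g=hh'$. After fifth roots are extracted, a relation of the second form becomes a map to Hirzebruch's ball quotient \cite{H}. By the rigidity theorems of Siu and of Carlson and Toledo, such maps are determined by the fundamental group. In this way the fundamental group can be made to record any finite list of equations.

We use this twice, in opposite directions. Take $K=L$ for simplicity, and suppose that a manifold $X$ has the same fundamental group as $V$. One list of equations forces $X$ to inherit an unramified covering $X_2$ from the resolution of $V$. The covering of the resolution is chosen to be nontrivial near the exceptional divisor. The subgroup $\pi_1(X_2)$ also defines an unramified covering $V_2$ of $V$ itself. A second list of equations, carried back from $X_2$, forces $V_2$ to dominate the chosen covering. This is impossible, since $V_2$ is trivial near the singular point.

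The reduction of equations to elementary ones goes back to von Staudt and Mn\"ev. It was applied to fundamental groups, in a different way, by Kapovich and Millson \cite{KM}, and to abelian coverings by Vakil \cite{V}. The recovery of a field from its multiplicative group and the pairs $(g,1-g)$ is a theme of Bogomolov and Tschinkel \cite{BT}.

Section 2 proves Theorem \ref{pos}. Section 3 shows how equations pass through the fundamental group, and Section 4 proves Theorem \ref{main}. The corollaries are derived in Section 5. Two technical results are proved in the appendices.

\section{The comparison theorem}

\noindent{\bf Proof of Theorem \ref{pos}}\ The finite group $H_q=L_q/K_q$ acts on $M_q$. Choose an equivariant resolution $\widetilde M_q$, obtained by blowing up invariant centers over $q$. Glue the orbifolds $[\widetilde M_q/H_q]$ to $V-Q$. We obtain a smooth effective orbifold $\mathcal Y$. Its underlying space $Y$ is projective over $V$ and hence projective. Since $\widetilde M_q$ is simply connected, $[\widetilde M_q/H_q]$ has fundamental group $H_q$. Van Kampen's theorem gives $\pi_1^{orb}(\mathcal Y)=G(V,K)$.

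Let $\mathcal N\to\mathcal Y$ be the projectivization of the bundle $(\OO\oplus T_{\mathcal Y})^{\oplus(n+1)}$. It has the same orbifold fundamental group as $\mathcal Y$. A power of the relative $\OO(1)$ descends to the underlying space $N$, so $N$ is projective. A nontrivial element of an isotropy group of $\mathcal Y$ has at least two eigenvalues on $\OO\oplus T_{\mathcal Y}$. Hence the points of $\mathcal N$ with nontrivial isotropy form a subset of codimension at least $n+1$. Its complement $N^\circ$ is a smooth quasiprojective variety with fundamental group $G(V,K)$.

A general linear section $F$ of $N$ of dimension $n$ lies in $N^\circ$ and is smooth. By the Lefschetz theorem for quasiprojective varieties \cite[Theorem 1.1.3]{HL} we have $\pi_1(F)=\pi_1(N^\circ)$. The codimension of $F$ equals the dimension of the fibers of $N\to Y$, so $F$ meets every fiber.
\epf

\begin{rem}\label{gap}
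{\rm In \cite{BK} the projective bundle is built over $V$ without resolving. Near a general point of the fiber over $q$ it is the product of $M_q$ and a manifold. This fiber has codimension two, so a general surface section is singular unless $M_q$ is smooth. Also, the map $F\to V$ cannot be finite in general: a finite map from a smooth germ onto $(U_q,q)$ forces $L_q$ to be finite.}
\end{rem}

\section{Equations and fundamental groups}

\subsection{Systems of equations}

\begin{defi}
A system in a field $k$ is a finite set $\Sigma\subset k-\{0,1\}$, stable under $g\mapsto 1-g$, together with a nonempty set of marked pairs $(g,h)$ such that $g,h,g/h\in\Sigma$. We require $\Sigma$ to become a connected graph when each $g$ is joined to $1-g$ and the elements $g,h,g/h$ of each marked pair are joined to one another.

A solution of $\Sigma$ in a field $\Omega$ is a map $\sigma:\Sigma\to\Omega^*$ such that
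\begin{equation}\label{rel}
\sigma(1-g)=1-\sigma(g),\qquad \sigma(g)=\sigma(h)\,\sigma(g/h)
\end{equation}
for all $g\in\Sigma$ and all marked pairs $(g,h)$ respectively.
\end{defi}

Let $Z$ be a normal projective variety and $P\subset Z$ a finite set. A system in $\C(Z)$ is {\em invertible on $P$} if its functions are units at all points of $P$. By a {\em tangent plane} we mean a two-dimensional subspace $\Lambda\subset T_yZ$ at a smooth point $y$. A system is {\em free at $\Lambda$} if it is invertible at $y$ and $dg\wedge dh|_\Lambda\ne0$ for every marked pair. This is a Zariski open condition on $(y,\Lambda)$. It implies that all functions of the system are nonconstant.

Fix $P$ and $\Lambda$, and let $\OO$ be the ring of rational functions regular on $P\cup\{y\}$. Call $g\in\OO$ {\em good} if $g$ and $1-g$ are units of $\OO$ and $dg|_\Lambda\neq0$.

\begin{lemma}\label{force}
Let $R\subset\OO$ be a subring finitely generated over $\Z$, and let $\Sigma_0\subset R$ be a finite set of good functions. There is a system $\Sigma\supset\Sigma_0$, invertible on $P$ and free at $\Lambda$, such that every solution of $\Sigma$ in a field $\Omega$ agrees on $\Sigma_0$ with a ring homomorphism $R\to\Omega$.
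\end{lemma}

\pf Call a pair $(g,h)$ good if $g,h,g/h$ are good and $dg\wedge dh|_\Lambda\ne0$. Let $\mathcal A$ be the commutative ring generated by symbols $[g]^{\pm1}$, for all good $g$, with the relations $[1-g]=1-[g]$ and, for all good pairs, $[g]=[h][g/h]$. We first construct a ring homomorphism $\tau:\OO\to\mathcal A$ with $\tau(g)=[g]$ for good $g$.

The values of $h\in\OO$ on $P\cup\{y\}$ and the form $dh|_\Lambda$ can be prescribed arbitrarily. We say that $h$ is general if these data lie in a suitable dense Zariski open set.

For a unit $u$ choose $h$ such that $h$ and $uh$ are good, and put $\tau(u)=[uh]/[h]$. For general $h'$ the pairs $(h,h')$ and $(uh,uh')$ are good, so
\[ [h]/[h']=[h/h']=[uh]/[uh']. \]
Thus $h$ and $h'$ give the same value, and $\tau(u)$ does not depend on $h$. For general $h$ we get
\[ \tau(uv)=\frac{[uvh]}{[vh]}\cdot\frac{[vh]}{[h]}=\tau(u)\tau(v). \]
If $u$ is good, then $(uh,h)$ is a good pair for general $h$, and so $\tau(u)=[u]$.

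Suppose that $u,v,u+v$ are units and $d(u/v)|_\Lambda\ne0$. Then $u/(u+v)$ is good, and the first relation of $\mathcal A$ gives
\begin{equation}\label{add}
\tau(u+v)=\tau(u)+\tau(v).
\end{equation}
For $a\in\OO$ choose $h$ such that $h$ and $a+h$ are units, and put $\tau'(a)=\tau(a+h)-\tau(h)$. For general $h'$, formula (\ref{add}) gives
\[ \tau(h')-\tau(h)=\tau(h'-h)=\tau(a+h')-\tau(a+h). \]
So $\tau'(a)$ does not depend on $h$. Computing $\tau'(b)$ with $h$ and $\tau'(a)$ with $b+h$, we see that $\tau'$ is additive. By (\ref{add}) it agrees with $\tau$ on units. Every element of $\OO$ is a difference of two units, so $\tau'$ is the required ring homomorphism.

The ring $\mathcal A$ is the direct limit of the rings given by finitely many of its generators and relations, and $R$ is finitely presented. Hence $R\to\mathcal A$ lifts to one of these rings in such a way that $g\mapsto[g]$ for $g\in\Sigma_0$. Let $\Sigma$ consist of the functions and pairs involved. To make it connected, choose a general $h$, mark $(g,h)$ for all $g\in\Sigma$, and add the functions $h$, $1-h$, $g/h$ and $1-g/h$.
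\epf

\subsection{Hirzebruch's surface}

Let $C$ be the projective Fermat curve $\xi^5+\eta^5=1$, with the function $t=\xi^5$. Consider the surface in $(\C^*)^5$ given by
\[ \xi_1^5+\eta_1^5=1,\qquad \xi_2^5+\eta_2^5=1,\qquad \zeta^5=\xi_2^5-\xi_1^5 . \]
It is the Kummer covering of exponent $5$ of the complement of the complete quadrilateral. Hirzebruch \cite{H} proved that it has a smooth projective compactification $B$ whose universal covering is the ball. Put $\Gamma=\pi_1(B)$. Neither $B$ nor $C$ contains a rational curve, so meromorphic maps from manifolds to $B$ or $C$ are holomorphic. In particular we have morphisms
\[ \beta_1=(\xi_1,\eta_1),\qquad \beta_2=(\xi_2,\eta_2),\qquad \beta_3=(\xi_1/\xi_2,\ \zeta/\xi_2) \]
from $B$ to $C$. They satisfy $t\beta_1=(t\beta_2)(t\beta_3)$.

By a {\em space} we mean a connected compact K\"ahler manifold, a smooth quasiprojective variety or a normal projective variety. This class is closed under connected finite unramified coverings and under passing to the conjugate $\overline X$. We write $\widehat X$ for $X$ itself, a smooth projective compactification or a resolution, respectively, and $\C(X)$ for the field of meromorphic functions on $\widehat X$. Morphisms are holomorphic maps, algebraic when $X$ is a variety.

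\begin{lemma}\label{curves}
Let $X$ be a space.

1) Let each of $\phi,\phi'$ be a nonconstant morphism from $X$ or from $\overline X$ to $C$. If they are homotopic, then they are equal.

2) Let $\phi,\phi':X\to C$ be nonconstant morphisms. The functions $t\phi$ and $t\phi'$ are algebraically independent if and only if the cup products of $\phi^*H^1(C,\C)$ with $\phi'^*H^1(C,\C)$ span a space of dimension greater than one. This property depends only on the homomorphisms which $\phi,\phi'$ induce on $\pi_1(X)$.
\end{lemma}

\pf 1) For a holomorphic $1$-form $\omega$ on $C$, the forms $\phi^*\omega$ and $\phi'^*\omega$ on $\widehat X$ are harmonic and cohomologous, hence equal. The ratios of these forms determine the map, because the canonical map of $C$ is an embedding.

2) If the functions are dependent, then $(\phi,\phi')$ factors through a smooth curve and the span has dimension at most one. Suppose they are independent, and let $\omega_i$ be a basis of holomorphic forms on $C$. The holomorphic $2$-forms $\phi^*\omega_i\wedge\phi'^*\omega_j$ on $\widehat X$ are linearly independent. By Hodge theory so are their classes in $H^2(X,\C)$. The last assertion holds because $H^2(\pi_1(X),\C)$ injects into $H^2(X,\C)$.
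\epf

Let $\sigma$ be a solution of a system $\Sigma$ by fifth powers in $\C(X)$. For $g\in\Sigma$, fifth roots of $\sigma(g)$ and $\sigma(1-g)$ define a meromorphic map $\phi_g$ from $X$ to $C$ with $t\phi_g=\sigma(g)$. For a marked pair the function $\sigma(h)-\sigma(g)=\sigma(h)\sigma(1-g/h)$ is also a fifth power, and we obtain a meromorphic map $\psi_{g,h}$ from $X$ to $B$. For any choice of the roots we have
\begin{equation}\label{maps}
\begin{gathered}
\phi_g=\alpha_1\beta_1\psi_{g,h},\qquad \phi_h=\alpha_2\beta_2\psi_{g,h},\qquad \phi_{g/h}=\alpha_3\beta_3\psi_{g,h},\\
\phi_{1-g}=\alpha\,\phi_g .
\end{gathered}
\end{equation}
Here $\alpha_i$ and $\alpha$ are automorphisms of $C$, depending on the pair and on $g$, with $t\alpha_i=t$ and $t\alpha=1-t$.

\begin{defi}
A realization of $\Sigma$ on a space $X$ is a solution by fifth powers in $\C(X)$ for which all the $\psi_{g,h}$ are dominant morphisms.
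\end{defi}

When $X$ is smooth, the condition on $\psi_{g,h}$ just says that $\sigma(g)$ and $\sigma(h)$ are algebraically independent.

Suppose that the fundamental groups of two spaces $X$ and $X'$ are identified. Since $B$ and $C$ are aspherical, the homotopy classes of maps from $X$ to $B$ or $C$ correspond to those from $X'$. This correspondence respects composition with maps $B\to C$ and $C\to C$.

\begin{prop}\label{transfer}
If $X$ carries a realization of $\Sigma$ with maps $\phi_g$, then $X'$ or $\overline{X'}$ carries a realization of $\Sigma$ whose maps $\phi'_g$ lie in the corresponding homotopy classes.
\end{prop}

\pf Take a marked pair. Since $\psi_{g,h}$ is dominant, the induced homomorphism $\pi_1(X)\to\Gamma$ has image of finite index. Its restriction to a subgroup of finite index cannot factor through the fundamental group of a curve. Indeed, on the associated covering of $X$ this would contradict Lemma \ref{curves}(2) for $\beta_1\psi_{g,h}$ and $\beta_2\psi_{g,h}$. By Theorem \ref{rigid} of Appendix A, the class corresponding to $\psi_{g,h}$ contains a dominant morphism $\psi'_{g,h}$ from $X'$ or $\overline{X'}$ to $B$.

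By (\ref{maps}), the class corresponding to each $\phi_g$ now contains a nonconstant morphism $\phi'_g$ from $X'$ or $\overline{X'}$. It is unique by Lemma \ref{curves}(1). Hence all the identities (\ref{maps}) hold for the maps $\phi'$ and $\psi'$. As $\Sigma$ is connected, these maps are all holomorphic or all antiholomorphic. The functions $t\phi'_g$ form the required realization.
\epf

\section{The general construction}

Let $(U,q)$ and $K$ be as in Theorem \ref{main}. The kernel $K^0$ of $K\to\Pi(U,K)$ is normal in $L$. By assumption it lies in a proper subgroup of finite index in $K$. Intersecting the conjugates of that subgroup, we obtain a normal subgroup $K'\subset L$ of finite index with
\[ K^0\subset K'\subsetneq K . \]
Let $M'\to U$ be the corresponding covering. The inclusion $K^0\subset K'$ means that $M'\to M$ induces an unramified covering of $\widetilde M$.

Suppose that $(U,q)$ is a germ of a normal variety $W$. We say that a finite Galois extension of $\C(W)$ has {\em type $K$} at $q$ if the normalization of $W$ in it is, over $U$, a disjoint union of copies of $M$. Type $K'$ is defined in the same way. The type is preserved by a base change which is \'etale over $q$. It is also preserved if we adjoin the fifth roots of finitely many functions invertible at all points over $q$, and of their conjugates. All extensions are taken in one algebraic closure.

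\subsection{A local construction}

\begin{lemma}\label{alg}
There are a normal projective variety $W_0$ containing the germ $(U,q)$ and Galois extensions $k\subset k_1\subset k'$ of $k=\C(W_0)$ such that $k_1$ has type $K$ and $k'$ has type $K'$ at $q$.
\end{lemma}

\pf An isolated singularity is a germ of an algebraic variety \cite[Theorem 3.8]{A}. Let $j$ be the inclusion of the complement of $q$. For a finite group $H$, the stalks of $R^1j_*H$ in the \'etale and in the classical topology agree \cite[XVI, 4.1]{SGA}. Hence the $L/K'$-covering of $U-q$ extends to a punctured \'etale neighborhood of $q$. Let $W_0$ be a normal projective compactification of this neighborhood, $k'$ the function field of the covering, and $k_1$ the fixed field of $K/K'$.
\epf

Let $Z$ be the normalization of $W_0$ in $k'$, and let $P\subset Z$ be the fiber over $q$. We now describe the extension $k'$ by systems. Several systems are needed, because the manifold on which we shall realize them may have dimension less than $n$.

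\begin{lemma}\label{cert}
There are a dense smooth open subset $Z^\circ\subset Z$ and systems $\Sigma_1,\dots,\Sigma_r$ in $k'$, invertible on $P$, with the following properties.

1) At every tangent plane of $Z^\circ$ at least one $\Sigma_j$ is free.

2) Each $\Sigma_j\cap k$ is nonempty. If $\Sigma_j$ has a solution in a field $\Omega\supset k$ which is the identity on $\Sigma_j\cap k$, then $k'$ embeds in $\Omega$ over $k$.
\end{lemma}

\pf Take an affine neighborhood $T\subset W_0$ of $q$ and a primitive element $\theta$ of $k'/k$ which is regular over $T$. The coefficients $a_1,\dots,a_d$ of its minimal polynomial are regular on $T$. Let $Z^\circ$ be the set of smooth points of $Z$ over $T$ at which $Z\to W_0$ is \'etale.

Given a tangent plane $\Lambda$ of $Z^\circ$, choose a regular function $g_0$ on $T$ such that $g_0$ and all $g_i=g_0+a_i$ are good with respect to $P$ and $\Lambda$. Apply Lemma \ref{force} to $R=\Z[\theta,g_0,\dots,g_d]$ and $\Sigma_0=\{g_0,\dots,g_d\}$. A solution as in 2) gives a homomorphism $R\to\Omega$ fixing all the $a_i$. The image of $\theta$ is then a root of its minimal polynomial, so the system has property 2).

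Each of these systems is free on an open subset of the variety of tangent planes of $Z^\circ$, and these subsets cover it. Finitely many of them suffice.
\epf

\subsection{The global construction}

The construction has three steps.

\medskip
{\em Step 1: an unramified covering of a resolution.} Adjoin to $k'$ the fifth roots of all functions of $\Sigma_1,\dots,\Sigma_r$ and of their conjugates over $k$. This gives a Galois extension $\ell/k$ of type $K'$ at $q$. Lemma \ref{kaw} of Appendix B provides a generically finite morphism $W\to W_0$, finite and \'etale near $q$, such that $W$ is smooth and $\ell\,\C(W)$ is unramified outside the preimage $Q_W$ of $q$.

Let $W_1$ be the normalization of $W$ in $k_1\C(W)$, and let $P_1\subset W_1$ be the preimage of $Q_W$. It is the singular set of $W_1$, and each of its points is a copy of $M$. Let $Y_1\to W_1$ be a resolution which is an isomorphism outside $P_1$. Let $Y_2$ be the normalization of $Y_1$ in $\ell\,\C(W)$. Since $K^0\subset K'$, the covering $Y_2\to Y_1$ is unramified everywhere.

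\medskip
{\em Step 2: a model over a finitely generated ring.} Choose algebraically independent functions $u,v\in\C(W_1)$ which are regular on $P_1$. Put $\Xi=\bigcup_j(\Sigma_j\cap k)$. Choose a dense affine open set $Y_1^\circ\subset Y_1$ on which $u$, $v$ and the functions of $\Xi$ are regular. Take it so small that its preimage $Y_2^\circ$ is \'etale over $Z^\circ$ and all functions of the $\Sigma_j$ are units on $Y_2^\circ$. Then:

\begin{itemize}
\item[(a)] $Y_2\to Y_1$ is a finite \'etale covering, and $Y_1$ is smooth and projective;
\item[(b)] the functions of each $\Sigma_j$ are fifth powers of units on $Y_2^\circ$ and satisfy the relations (\ref{rel});
\item[(c)] for every tangent plane of $Y_2^\circ$ there is a $j$ such that $dg\wedge dh$ is nonzero on this plane for all marked pairs of $\Sigma_j$.
\end{itemize}

All these varieties, maps and functions are defined over a finitely generated subring $A\subset\C$. After enlarging $A$ we may assume that (a), (b), (c) remain true after every base change $A\to\C$. For (c), note that the planes where it fails form a closed subscheme of the relative Grassmann bundle with empty generic fiber. This subscheme becomes empty when one element of $A$ is inverted.

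Let $R\subset\C(W_1)$ be the coordinate ring of the model of $Y_1^\circ$ over $A$. It is finitely generated and contains $A$, $\Xi$, $u$ and $v$.

\medskip
{\em Step 3: the variety $V$.} Clearing denominators, choose a finitely generated ring $R_0$ of functions regular on $P_1$, containing $A$, $\Xi$, $u$, $v$, and a nonconstant $a\in R_0$ such that $R\subset R_0[1/a]$. Let $c_0=1,c_1,\dots,c_s$ be nonzero generators of $A$. For a large integer $m$, no function of the set
\[ \Sigma_0=\Xi\cup\{a+m\}\cup\{c_i(u+m),\ c_i(v+m):0\le i\le s\} \]
takes the value $0$ or $1$ on $P_1$. All these functions are nonconstant. So Lemma \ref{force} applies to $R_0$ and $\Sigma_0$, with the set $P_1$ and a general tangent plane of $W_1$. Let $\Sigma$ be the resulting system.

Adjoin to $\C(W_1)$ the fifth roots of the functions of $\Sigma$ and of their conjugates over $\C(W)$. This gives a Galois extension $\ell_1/\C(W)$ of type $K$ at all points of $Q_W$. Apply Lemma \ref{kaw} again. We obtain a normal projective variety $V\to W$ whose singular set $Q$ consists of copies of $(U,q)$. The normalization $V_1$ of $V$ in $\ell_1\C(V)$ is a Galois covering, unramified outside $Q$ and of type $K$ on $Q$.

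This covering shows that $K$ contains the kernel of $L\to\pi_1(V-Q)$ at every point of $Q$. The local groups of $V_1$ are the conjugates of the groups $K$. By van Kampen's theorem $\pi_1(V_1)$ is therefore a subgroup of finite index in $G(V,K)$.

\subsection{Proof of the main theorem}

Subgroups of finite index in smooth groups are smooth. So Theorem \ref{main} follows from the next proposition with $V^*=V_1$. For the last assertion of the theorem, where $M=U$, we resolve all singular points of $V_1$ but one.

\begin{prop}
Let $V^*$ be $V_1$, or a projective variety obtained from $V_1$ by resolving some but not all of its singular points. Then no subgroup of finite index in $\pi_1(V^*)$ is smooth.
\end{prop}

\pf Assume the contrary. After replacing $V^*$ by a finite unramified covering we have $\pi_1(V^*)=\pi_1(X)$, where $X$ is a compact K\"ahler manifold or a smooth variety. In the second case we may take $X$ quasiprojective, by Chow's lemma and resolution of singularities.

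The identity map is a realization of $\Sigma$ on $V^*$. Indeed, the functions of $\Sigma$ are fifth powers there, and the marked pairs are algebraically independent. The maps $\psi_{g,h}$ are regular at the smooth points. They are regular at the singular points because $\Sigma$ is invertible on $P_1$.

\medskip
{\em From $V^*$ to $X$.} Replace $X$ by $\overline X$ if necessary. Proposition \ref{transfer} gives a realization $\sigma$ of $\Sigma$ on $X$. By the choice of $\Sigma$ there is a ring homomorphism $\tau:R_0\to\C(X)$ which agrees with $\sigma$ on $\Sigma_0$. The function $\tau(a)=\sigma(a+m)-m$ is nonconstant. Hence $\tau$ extends to $R_0[1/a]$, and in particular it is defined on $R$.

By Lemma \ref{curves}(2), two functions of $\Sigma$ are algebraically independent if and only if their images under $\sigma$ are. Thus $\tau(u)$ and $\tau(v)$ are independent. The functions $c_i(u+m)$ and $u+m$ are dependent, so $\tau(c_i)$ is algebraic over $\C(\tau(u))$. In the same way it is algebraic over $\C(\tau(v))$. It is therefore constant, and $\tau(A)\subset\C$.

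Let $Y_{2,\tau}\to Y_{1,\tau}$ be the base change of our model by $\tau:A\to\C$. The homomorphism $\tau:R\to\C(X)$ defines a meromorphic map from $X$ to $Y_{1,\tau}$ which takes a general point into $Y^\circ_{1,\tau}$. Its generic rank is at least two, because $\tau(u)$ and $\tau(v)$ are independent.

This map is holomorphic outside a subset of codimension at least two. Since $X$ is smooth, removing such a subset does not change $\pi_1(X)$. Hence $Y_{2,\tau}$ pulls back to a finite unramified covering of the whole of $X$. Let $X_2$ be a connected component of it.

At a general point, the differential of the induced map from $X_2$ to $Y^\circ_{2,\tau}$ has a tangent plane in its image. By (b) and (c), the functions of some $\Sigma_j$ pull back to a realization $\sigma_2$ of $\Sigma_j$ on $X_2$. For $g\in\Sigma_j\cap k\subset\Sigma_0$ we have $\sigma_2(g)=\tau(g)=\sigma(g)$. For these $g$ we choose the map $\phi_g$ on $X_2$ to be the pullback of the one on $X$.

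\medskip
{\em From $X_2$ back to $V^*$.} Let $V_2\to V^*$ be the finite unramified covering with $\pi_1(V_2)=\pi_1(X_2)$. Proposition \ref{transfer} gives a realization $\sigma'$ of $\Sigma_j$ on $V_2$ or on $\overline{V_2}$. For $g\in\Sigma_j\cap k$ its map $\phi'_g$ is homotopic to the pullback of the original map $\phi_g:V^*\to C$. By Lemma \ref{curves}(1) the two maps are equal. Since $\Sigma_j\cap k$ is nonempty, $\sigma'$ is a realization on $V_2$ itself. Moreover $\sigma'(g)=g$ on $\Sigma_j\cap k$.

By Lemma \ref{cert}, $k'$ embeds in $\C(V_2)$ over $k$. As $V_2$ is normal, the morphism $V_2\to W_0$ lifts to $Z$. At a singular point of $V_2$ this morphism is the covering $M\to U$. So $M\to U$ factors through $M'$, which means that $K\subset K'$. This contradicts the choice of $K'$.
\epf

\section{Some consequences and remarks}

\noindent{\bf Proof of Corollary \ref{surf}}\ Choose $\widetilde M$ so that its exceptional curve $E$ has simple normal crossings. Then $\Pi(U,K)=\pi_1(E)$ is the free product of the fundamental groups of the components of $E$ and of its dual graph. It is trivial if $H_1(E,\Q)=0$, and it maps onto $\Z$ otherwise. The intersection matrix of $E$ is nondegenerate, so $H_1(K,\Q)=H_1(\widetilde M-E,\Q)=H_1(E,\Q)$; see \cite{Mu}. Thus 1) implies 2) by Theorem \ref{pos}, and 3) implies 1) by Theorem \ref{main}. Clearly 2) implies 3).
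\epf

For example, with $K=L$ the comparison fails for every simple elliptic singularity and for every cusp.

\medskip
\noindent{\bf Proof of Corollary \ref{three}}\ If $U_q$ is log terminal, then so is $M_q$. Its resolution is simply connected by Takayama's theorem \cite{Ta}, and Theorem \ref{pos} applies.

Now let $U$ be the normal cone over a polarized Enriques surface $(S,\mathcal L)$. We have $2K_S\sim0$ and $H^i(S,\mathcal L^m)=0$ for $i>0$, $m\ge0$. So $U$ is log canonical and rational \cite[\S3.1]{K2}. It is resolved by a line bundle over $S$, hence $\Pi(U,L)=\Z/2$. Apply Theorem \ref{main} with $K=L$.
\epf

\begin{rem}
{\rm In the last example the exceptional divisor has $b_1=0$. Hence every complex local system on the threefold has the same first cohomology as its pullback to the resolution.}
\end{rem}

Our construction begins with a finite unramified covering of $\widetilde M$, and it gives nothing when there is none. In dimension three this can happen although $\widetilde M$ is not simply connected. The cones over the surfaces of Hu and Wu \cite{HW} are examples.

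\medskip
\noindent{\bf Question}\ Does Theorem \ref{main} hold whenever $\Pi(U,K)\ne1$?

\section{Appendix A - Maps to the ball quotient}

We use two known results.

\medskip
(I) (Siu \cite{S}, Carlson and Toledo \cite[\S7]{CT}.) Let $f$ be a harmonic map from a compact K\"ahler manifold to a compact ball quotient. If $f$ has real rank greater than two at some point, it is holomorphic or antiholomorphic. Otherwise its image is a point or a closed geodesic, or else $f$ factors through a holomorphic map onto a compact Riemann surface.

\medskip
(II) (Totaro \cite[Theorem 2.1]{To}.) Take three pairwise disjoint connected nonzero effective divisors on a smooth projective variety, with proportional rational cohomology classes. Then they are rational multiples of fibers of a morphism with connected fibers onto a curve.

\begin{theo}\label{rigid}
Let $X$ be a space and $\rho:\pi_1(X)\to\Gamma$ a homomorphism with image of finite index. Assume that no restriction of $\rho$ to a subgroup of finite index factors through the fundamental group of a smooth algebraic curve. Then $\rho$ is induced by a dominant morphism from $X$ or $\overline X$ to $B$.
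\end{theo}

\pf For a compact K\"ahler manifold, apply (I) to a harmonic map inducing $\rho$. Such a map exists by the theorem of Eells and Sampson.

Let $X$ be normal and projective, and take the harmonic map $f$ on $\widehat X$. The fundamental group of a curve contracted by $\widehat X\to X$ has trivial image in $\Gamma$. If $f$ factors through a Riemann surface $S$, then no such curve dominates $S$. In that case $\widehat X\to S$ descends to $X$, contrary to the assumption. So $f$ is surjective and is holomorphic or antiholomorphic. It is constant on the contracted curves, since on them it lifts to the ball. Hence $f$ descends to $X$.

Let $X$ be smooth and quasiprojective. By the compact case it is enough to show that $\rho$ factors through $\pi_1(\widehat X)$. By the Lefschetz theorem we may assume that $X$ is a surface. We may also assume that $D=\widehat X-X$ has simple normal crossings. Remove from $D$ the components whose meridians are killed by $\rho$, and enlarge $X$ accordingly. We must show that $D$ is now empty.

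Suppose that $D_0=\bigcup D_i$ is a connected component of $D$, and let $T$ be a regular neighborhood of $D_0$ with $D_0$ deleted. The group $\Gamma$ is the fundamental group of a closed negatively curved manifold. So the centralizer of a nontrivial element is infinite cyclic and equal to its own normalizer, and commuting nontrivial elements have the same centralizer. The space $T$ is glued from punctured disc bundles, one for each $D_i$. The meridian $\gamma_i$ is central in the group of its piece, and the meridians of adjacent pieces commute. Hence the images of all the $\gamma_i$ and of their conjugates in $\pi_1(T)$ have the same centralizer $J\cong\Z$. It follows that $\rho(\pi_1(T))$ normalizes $J$, and so lies in $J$.

Let $a_i\ne0$ be the image of $\gamma_i$ in $J\cong\Z$. In $H_1(T,\Z)$ we have $\sum_i(D_i\cdot D_j)\gamma_i=0$ for all $j$. Therefore the divisor $\Delta=\sum a_iD_i$ has degree zero on each component of $D_0$.

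Put $\Gamma_0=\rho(\pi_1(X))$. It maps onto a subgroup of finite index in $\pi_1(C)$, so $H_1(\Gamma_0,\Z/2)$ has rank at least $12$. Let $X'\to X$ be the covering with this group, and choose $\widehat{X'}$ with a morphism to $\widehat X$. Since $\pi_1(T)$ has cyclic image, the preimage of $D_0$ has at least three connected components.

On each of them the pullback of $\Delta$ is a nonzero divisor of square zero. Replacing its coefficients by their absolute values does not decrease the square. So we find connected nonzero effective divisors $\Delta_1,\Delta_2,\Delta_3$ of nonnegative square which lie in three different connected components of the boundary of $X'$. By the Hodge index theorem their classes are proportional. By (II) they support fibers of a fibration $\widehat{X'}\to S$ over a curve.

No boundary curve dominates $S$, since it would meet both $\Delta_1$ and $\Delta_2$. Hence a smooth fiber near $\Delta_1$ lies over $T$. The image of its fundamental group in $\Gamma$ is cyclic and is normalized by a subgroup of finite index, so it is trivial. Thus the restriction of $\rho$ to $\pi_1(X')$ factors through the orbifold fundamental group of the image of $X'$ in $S$. As $\Gamma$ is torsion free, it factors through the ordinary fundamental group of this curve. This contradicts the assumption.
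\epf

\section{Appendix B - Removing ramification}

The following is Kawamata's covering construction \cite[Theorem 17]{Ka}, carried out away from a finite set.

\begin{lemma}\label{kaw}
Let $W$ be a normal projective variety of dimension $n$, let $Q\subset W$ be a finite set, and let $\ell/\C(W)$ be a finite Galois extension. Assume that $W$ is smooth and $\ell$ is unramified on a punctured neighborhood of $Q$. Then there are a normal projective variety $V$ and a generically finite surjective morphism $V\to W$, finite and \'etale over a neighborhood of $Q$, such that $V$ is smooth and $\ell\,\C(V)$ is unramified outside the preimage of $Q$.
\end{lemma}

\pf After blowing up away from $Q$ we may assume that $W-Q$ is smooth and that $\ell$ is unramified outside $Q\cup D$, where $D=\sum D_i$ is a simple normal crossing divisor disjoint from $Q$. Let $d$ be the degree of $\ell$. Choose a line bundle $\mathcal L$ such that all $\mathcal L^d(-D_i)$ are very ample. For $1\le j\le n$ take general members $H_{ij}\in|\mathcal L^d(-D_i)|$. They avoid $Q$, and $D+\sum H_{ij}$ has simple normal crossings.

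Let $V$ be the normalization of $W$ in the compositum of the cyclic coverings of degree $d$ branched along the divisors $D_i+H_{ij}$. It is \'etale near $Q$. At most $n$ components of $D+\sum H_{ij}$ pass through any point, so each point of $D_i$ is missed by some $H_{ij}$. Hence $V$ is obtained locally by extracting the $d$-th roots of the equations of all the components through the point. It is therefore smooth over $W-Q$, with ramification index $d$ along every $D_i$. Abhyankar's lemma and the purity of the branch locus finish the proof.
\epf

\end{document}
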